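\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{On the denominators of continued fractions: Signs and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q_n$ be the denominators of the convergents of a real number. We prove that for almost every real number, Chowla's conjecture holds along $(q_n)$ in every order, with the same law of the iterated logarithm as for independent signs. We also prove that the prime denominators obey a Poisson law of the kind conjectured for Mersenne primes, with intensity $\log 4$.
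\end{abstract}
\maketitle

\section{Introduction}

Let $q_n=q_n(\alpha)$ be the denominator of the $n$th convergent of $\alpha\in(0,1)$. The multiplicative structure of these integers has been studied since Erd\H os and Mahler \cite{EM}, who showed that for almost all $\alpha$ the largest prime factor of $q_n$ grows nearly exponentially. The distribution of $q_n$ to a fixed modulus was determined by Sz\"usz \cite{Sz}, Moeckel \cite{Mo} and Jager and Liardet \cite{JL}, and Borda \cite{Bo} obtained the corresponding limit laws. For general sets of denominators there is a criterion of Erd\H os.

\begin{theorem}[{\cite{Er}}]
\label{theorem Erdos}
Let $\mathcal A$ be a set of positive integers. Almost every $\alpha$ has infinitely many $q_n(\alpha)\in\mathcal A$ if and only if $\sum_{q\in\mathcal A}\phi(q)/q^2$ diverges.
\end{theorem}

Asymptotic counts come from quantitative forms of the Duffin--Schaeffer problem; see \cite{Ha} for the classical theory. Improving on Aistleitner, Borda and Hauke \cite{ABH}, Koukoulopoulos, Maynard and Yang proved the following.

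\begin{theorem}[{\cite{KMY}}]
\label{theorem KMY}
Let $\psi:\mathbb N\to[0,1/2]$, and assume that $\Psi(Q):=\sum_{q\leq Q}2\psi(q)\phi(q)/q$ tends to infinity. For almost all $\alpha$, the number of reduced fractions $a/q$ with $q\leq Q$ and $|\alpha-a/q|<\psi(q)/q$ is
$$\Psi(Q)+O_{\alpha,\epsilon}\big(\Psi(Q)^{\frac12+\epsilon}\big).$$
\end{theorem}

With $\psi(q)=\one_{\mathcal A}(q)/2q$, this counts those convergents which lie within $1/2q^2$ of $\alpha$ and have their denominator in $\mathcal A$. One may take for $\mathcal A$ the primes, or a level set of the Liouville function $\lambda$.

These results concern one denominator at a time, and they leave two problems open. The first is whether $\lambda(q_n),\lambda(q_{n+1}),\dots$ behave independently, as Chowla \cite{Ch} conjectured for $\lambda(n),\lambda(n+1),\dots$, even though any three consecutive denominators satisfy a linear relation. The second is whether the prime denominators follow the standard model for primes in a sequence of exponential growth. For Mersenne primes $P$, that model says that the numbers $\log\log P$ resemble a Poisson process (see Wagstaff \cite{Wa}). As far as we know, neither statement has been proved for almost all $\alpha$. We prove both.

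From now on $\alpha$ is uniformly distributed in $(0,1)$, and $\P$ and $\E$ denote probability and expectation. Our first result is uniform in the spacing of the indices.

\begin{theorem}
\label{theorem correlations}
Fix $k,A\geq1$, and let $f$ be $\mu$ or $\lambda$. Uniformly for $1\leq n_1<\dots<n_k$ and for arithmetic functions $g_j$ with $|g_j|\leq1$, we have
$$\E\big[g_1(q_{n_1})\cdots g_{k-1}(q_{n_{k-1}})f(q_{n_k})\big]\ll_{k,A}n_k^{-A}.$$
\end{theorem}

Thus the signs $\lambda(q_n)$ are $k$-wise independent, up to an error smaller than any power of the index. The proof also gives the exact size of the correlation sums for a typical individual $\alpha$.

\begin{theorem}
\label{theorem Chowla}
Fix integers $0\leq h_1<\dots<h_k$, and let
$$S_N(\alpha):=\sum_{n\leq N}\lambda(q_{n+h_1})\cdots\lambda(q_{n+h_k}).$$

(i) The distribution of $S_N/\sqrt N$ tends to the standard Gaussian.

(ii) For almost all $\alpha$, and for each choice of sign,
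$$\limsup_{N\to\infty}\frac{\pm S_N(\alpha)}{\sqrt{2N\log\log N}}=1.$$
In particular, for almost all $\alpha$, each of the $2^k$ sign patterns of length $k$ occurs in $(\lambda(q_n))_{n\geq1}$ with frequency $2^{-k}$.
\end{theorem}

\begin{remark}
If $\lambda$ is replaced by $\mu$, Theorem \ref{theorem correlations} shows that the corresponding sum over any interval $J$ has mean square $O(|J|)$. By the theorem of G\'al and Koksma \cite{GK}, the sum over $n\leq N$ is then $O(N^{1/2}(\log N)^{3/2+\epsilon})$ for almost all $\alpha$.
\end{remark}

We turn to the second problem. Let $P_1<P_2<\cdots$ be the primes among the $q_n(\alpha)$, and put
$$\kappa:=\log4.$$

\begin{theorem}
\label{theorem Poisson}
One can define $\alpha$ and a Poisson process $0<T_1<T_2<\cdots$ of intensity $\kappa$ on a common probability space, in such a way that almost surely there is an integer $j_0$ for which
$$\log\log P_j=T_{j+j_0}+O\Big(\frac1{\log P_j}\Big)$$
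for all large $j$.
\end{theorem}

\begin{corollary}
\label{corollary primes}
Let $\Pi(N)$ be the number of $n\leq N$ for which $q_n$ is prime.

(i) The distribution of $(\Pi(N)-\kappa\log N)/\sqrt{\kappa\log N}$ tends to the standard Gaussian.

(ii) For almost all $\alpha$, and for each choice of sign,
$$\limsup_{N\to\infty}\frac{\pm(\Pi(N)-\kappa\log N)}{\sqrt{2\kappa\log N\log\log\log N}}=1.$$

(iii) For almost all $\alpha$ and every $t\geq1$, the set of $j$ with $P_{j+1}>P_j^{\,t}$ has density $t^{-\kappa}$.
\end{corollary}

The proofs rest on one change of variables. We condition on all but the last $O(\log n)$ partial quotients. The remaining denominators are then linear forms in two large variables $u,v$, with coefficients bounded by a power of $\log v$. In the mean square of the conditional expectation we fix the coefficients and sum over $u$ and $v$ instead. This is a version of Hooley's switch to the complementary divisor \cite{Ho}. For $\lambda$, the resulting sums are controlled by Leng's bounds \cite{Le} for Gowers norms. For primes, they involve only small moduli, and we handle them by subtracting Vaughan's approximation \cite{Va}; the use of this approximation together with a switch to small moduli is found in Fiorilli's work \cite{Fi}. Since conditioning on less information can only decrease the mean square, these short-range estimates control the dependence at all distances.

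\begin{remark}
The results are metric, and say nothing about a prescribed $\alpha$, such as the golden ratio. The implied constants are ineffective because of Siegel's theorem. No form of the Riemann hypothesis is used. Since the $n$th numerator of $\alpha$ is $q_{n-1}(\{1/\alpha\})$, the almost sure limit laws above hold for numerators as well.
\end{remark}

\section{The conditional measure}

We use the basic identities for continued fractions, which can be found in \cite{Kh}. Write $\alpha=[0;a_1,a_2,\dots]$, set $q_{-1}=0$ and $q_0=1$, and let $\F_m$ be the $\sigma$-algebra generated by $a_1,\dots,a_m$.

For a word $w=(b_1,\dots,b_L)$ of positive integers, let $p_j(w)/q_j(w)=[0;b_1,\dots,b_j]$ in lowest terms, and define
$$\ell_{w,j}(u,v):=p_j(w)u+q_j(w)v\qquad(0\leq j\leq L).$$
For $j\geq1$ we have $1\leq p_j(w)\leq q_j(w)$. The numbers whose expansion begins with $w$ form an interval $I_w$ of length
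$$|I_w|=\frac1{q_L(w)(q_L(w)+q_{L-1}(w))}.$$

If $(q_{m-1},q_m)=(u,v)$ and $(a_{m+1},\dots,a_{m+L})=w$, then the recurrence for denominators gives $q_{m+j}=\ell_{w,j}(u,v)$. Hence, given $\F_m$, the probability that the next $L$ partial quotients form the word $w$ is
\begin{equation}
\label{equation pi}
\pi_w(u,v):=\frac{v(u+v)}{\ell_{w,L}(u,v)\big(\ell_{w,L}(u,v)+\ell_{w,L-1}(u,v)\big)}.
\end{equation}
For $u\leq v$ this is at most $2|I_w|$. Recall also that a rational number in $(0,1)$ has exactly two expansions, and that their lengths differ by one.

\begin{lemma}
\label{lemma basic}
(i) For integers $1\leq u\leq v$,
$$\sum_{n\geq1}\P(q_{n-1}=u,\ q_n=v)\leq\frac2{v^2}.$$

(ii) We have $q_{n+2}\geq2q_n$ and $q_n\geq2^{(n-1)/2}$. There is an absolute constant $K_0$ such that $\E\,q_n^{1/2}\leq K_0^n$.
\end{lemma}

\begin{proof}
Since $q_{n-1}/q_n=[0;a_n,\dots,a_1]$, at most two words give rise to the pair $(u,v)$. Each has probability $1/(v(u+v))$, which proves (i).

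The lower bounds in (ii) follow from the recurrence. Moreover $q_n\leq(a_n+1)q_{n-1}$, and $\P(a_n=b\mid\F_{n-1})\leq2/b^2$ by \eqref{equation pi}. We may therefore take $K_0=2\sum_{b\geq1}(b+1)^{1/2}b^{-2}$.
\end{proof}

\section{Averages over linear forms}

The Gowers norm of $F:\Z/M\Z\to\mathbb R$ is defined by
$$\|F\|_{U^s(\Z/M\Z)}^{2^s}:=\frac1{M^{s+1}}\sum_{x,h_1,\dots,h_s}\ \prod_{\sigma\in\{0,1\}^s}F(x+\sigma_1h_1+\dots+\sigma_sh_s).$$

\begin{lemma}
\label{lemma Gowers}
Fix $s\geq2$ and $A\geq1$, and let $f$ be $\mu$ or $\lambda$. For $Y\geq3$ and any prime $M>2Y$,
$$\|f\one_{[1,Y]}\|_{U^s(\Z/M\Z)}\ll_{s,A}(\log Y)^{-A}.$$
\end{lemma}

\begin{proof}
For $f=\mu$ this is the known bound $\|\mu\|_{U^s[Y]}\ll_{s,A}(\log Y)^{-A}$, since the norm above is at most the normalized norm on the interval $[1,Y]$. It is due to Leng \cite[Section 5]{Le}, and rests on the inverse theorem of Leng, Sah and Sawhney \cite{LSS}; the contribution of an exceptional character is bounded by means of \cite[Theorem 2.5]{TT} and Siegel's theorem.

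For $f=\lambda$ we write $\lambda(n)=\sum_{d^2\mid n}\mu(n/d^2)$, and let $D$ be a large fixed power of $\log Y$. Each term with $d\leq D$ is a dilate of $\mu\one_{[1,Y/d^2]}$, and dilation preserves the norm. These terms are thus admissible. The sum of the remaining terms is bounded by the divisor function and is supported on $O(Y/D)$ integers. By the Cauchy--Schwarz inequality, its $2^s$th moment on $\Z/M\Z$ is $\ll D^{-1/2}(\log Y)^{O_s(1)}$. This suffices, because the $U^s$ norm is at most the $L^{2^s}$ norm.
\end{proof}

The next lemma is the usual generalized von Neumann inequality (see \cite{GT}), with slowly growing coefficients.

\begin{lemma}
\label{lemma linear forms}
Fix $t,C,A\geq1$, and let $f$ be $\mu$ or $\lambda$. Let $\ell_0,\dots,\ell_t$ be binary linear forms whose coefficients are positive integers not exceeding $(\log V)^C$. Assume that $\ell_0$ is proportional to none of the others. If $|g_j|\leq1$ and $I,J\subset[1,2V]$ are intervals, then
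$$\sum_{u\in I,\ v\in J}f(\ell_0(u,v))\prod_{j=1}^tg_j(\ell_j(u,v))\ll_{t,C,A}\frac{V^2}{(\log V)^A}.$$
\end{lemma}

\begin{proof}
We may assume that $V$ is large. Let $Y=4V(\log V)^C$, choose a prime $M\in(2Y,4Y]$, and regard the restrictions of $f$ and $g_j$ to $[1,Y]$ as functions on $\Z/M\Z$. The conditions $u\in I$ and $v\in J$ are two further bounded functions, of the forms $\ell_{t+1}=u$ and $\ell_{t+2}=v$. The sum now runs over all $z\in(\Z/M\Z)^2$.

For $1\leq j\leq t+2$, the determinant of $\ell_0$ and $\ell_j$ is nonzero and less than $M$ in absolute value. So there is a vector $e_j$ with $\ell_j(e_j)\equiv0$ and $\ell_0(e_j)\equiv1\bmod M$. Replace $z$ by $z+\sum_jh_je_j$ and average over the $h_j$. The factor containing $\ell_j$ does not depend on $h_j$, so that one application of the Cauchy--Schwarz inequality for each $j$ bounds the sum by
$$M^2\|f\one_{[1,Y]}\|_{U^{t+2}(\Z/M\Z)}.$$
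We conclude by Lemma \ref{lemma Gowers}, with $A+2C$ in place of $A$.
\end{proof}

\section{The correlations}

We prove Theorem \ref{theorem correlations} in a stronger, conditional form.

\begin{proposition}
\label{proposition memory}
Fix $k,A\geq1$. There is a constant $C=C(A)$ with the following property. In the notation of Theorem \ref{theorem correlations}, let $n=n_k$ and
$$X:=g_1(q_{n_1})\cdots g_{k-1}(q_{n_{k-1}})f(q_n).$$
Then for $0\leq m\leq n-C\log n$ we have
$$\E\big|\E(X\mid\F_m)\big|^2\ll_{k,A}n^{-A}.$$
\end{proposition}

\begin{proof}
Take $C=(A+1)/\log2$ and $L=\lceil C\log n\rceil$, and assume that $n$ is large. Conditional expectation is a contraction on $L^2$, so it is enough to treat $m=n-L$. The factors with $n_j\leq m$ are bounded and $\F_m$-measurable, and we discard them. Then $\E(X\mid\F_m)=G(q_{m-1},q_m)$, where
$$G:=\sum_{w\in\mathbb N^L}\pi_wX_w,\qquad X_w:=f(\ell_{w,L})\prod_{j<k}g_j(\ell_{w,n_j-m}).$$

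We first truncate. By Lemma \ref{lemma basic} (ii), for a large enough $C_1=C_1(A)$,
$$\sum_{q_L(w)>n^{C_1}}|I_w|\leq n^{-C_1/2}K_0^L\leq n^{-A}.$$
We may thus replace $G$ by the sum $G_0$ over the words with $q_L(w)\leq n^{C_1}$. The same lemma shows that $2^{n/4}\leq q_m\leq e^{C_2n}$ outside an event of probability at most $e^{-n}$, for an absolute constant $C_2$. Since $|G_0(q_{m-1},q_m)|\leq1$, Lemma \ref{lemma basic} (i) gives
\begin{equation}
\label{equation domination}
\E|G_0(q_{m-1},q_m)|^2\leq e^{-n}+\sum_V\frac2{V^2}\sum_{\substack{1\leq u\leq2V\\V<v\leq2V}}|G_0(u,v)|^2,
\end{equation}
where $V$ runs over $O(n)$ powers of $2$, each with $\log V\asymp n$. We have enlarged the range of $u$ by positivity. On this rectangle, \eqref{equation pi} implies that
\begin{equation}
\label{equation derivatives}
\partial_u^{\,r}\partial_v^{\,s}\pi_w\ll V^{-r-s}|I_w|\qquad(r,s\in\{0,1\}),
\end{equation}
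because in each linear factor the coefficient of $u$ lies between zero and the coefficient of $v$.

Expand $|G_0|^2$ as a sum over pairs of words $w,w'$. As $|I_w|\leq2^{1-L}$, the terms with $w=w'$ contribute
$$\ll V^2\sum_w|I_w|^2\ll V^22^{-L}\leq V^2n^{-A-1}$$
to the inner sum in \eqref{equation domination}.

Now let $w\neq w'$, and assume by symmetry that $q_L(w)\geq q_L(w')$. We claim that $\ell_{w,L}$ is proportional to none of the other forms occurring in $X_w\overline{X_{w'}}$. All these forms have coprime positive coefficients, so proportional forms are equal. For $j<L$, both $q_j(w)$ and $q_j(w')$ are strictly smaller than $q_L(w)$. Finally $\ell_{w,L}\neq\ell_{w',L}$, since distinct words of the same length represent distinct rationals. This proves the claim.

The coefficients are at most $n^{C_1}\leq(\log V)^{2C_1}$. By Lemma \ref{lemma linear forms}, \eqref{equation derivatives} and partial summation in both variables,
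$$\sum_{\substack{1\leq u\leq2V\\V<v\leq2V}}\pi_w\pi_{w'}X_w\overline{X_{w'}}\ll|I_w||I_{w'}|V^2n^{-A-1}.$$
Since $\sum_w|I_w|\leq1$, each $V$ contributes $O(n^{-A-1})$ to \eqref{equation domination}, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem correlations}]
For large $n_k$, apply Proposition \ref{proposition memory} with $m=0$ and with $2A$ in place of $A$.
\end{proof}

\section{The primes in a dyadic interval}
\label{section primes}

Throughout this section $i$ is a large integer, and
$$W:=2^i,\qquad K:=2^{\lceil30\log i\rceil},\qquad U:=W/K^2,$$
so that $i^{20}\leq K\leq2i^{21}$. Let $Z_i$ be the number of prime denominators in $(W,2W]$. By Lemma \ref{lemma basic} we have $Z_i\leq2$, and a given integer $v\geq2$ is a denominator with probability at most $2/v$. Chebyshev's bound then gives
\begin{equation}
\label{equation Chebyshev}
\E Z_i\ll\frac1i,\qquad\P\big(\text{some }q_n\in(U,W]\text{ is prime}\big)\ll\frac{\log i}i.
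\end{equation}
Let $\tau$ be the first index with $q_\tau>U$. Our goal is to show that $\E(Z_i\mid\F_\tau)$ is nearly constant.

For the next three lemmas, fix a power of two $V$ with $U\leq V<UK$, and put
$$B:=W/V,\qquad R:=B^{1/4}.$$
Thus $K<B\leq K^2$, and $\log(2W)\leq R\leq B\leq(\log W)^{O(1)}$. Let $\vartheta(n)$ equal $\log n$ when $n$ is prime, and zero otherwise. With $c_r(n)=\sum_{c\bmod r,\,(c,r)=1}e(cn/r)$, Vaughan's approximation \cite{Va} is
$$F_R(n):=\sum_{r\leq R}\frac{\mu(r)}{\phi(r)}c_r(n).$$
We write
$$\Delta:=\vartheta-F_R,\qquad\Delta_D(n):=\sum_{\substack{r\mid D\\r>R}}\frac{\mu(r)}{\phi(r)}c_r(n),$$
and note that $|\Delta|\leq2R$ on $[1,2W]$ and $|\Delta_D|\leq D$.

\begin{lemma}
\label{lemma progressions}
Fix $A\geq1$. If $\mathcal P\subset[1,2W]$ is an arithmetic progression of common difference $D\leq4B^2$, then
$$\sum_{n\in\mathcal P}\big(\Delta(n)-\Delta_D(n)\big)\ll_A\frac W{(\log W)^A}.$$
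\end{lemma}

\begin{proof}
By multiplicativity, $\sum_{r\mid D}\mu(r)c_r(n)/\phi(r)=\one_{(n,D)=1}D/\phi(D)$. Hence
$$\Delta(n)-\Delta_D(n)=\Big(\vartheta(n)-\frac D{\phi(D)}\one_{(n,D)=1}\Big)-\sum_{\substack{r\leq R\\r\nmid D}}\frac{\mu(r)}{\phi(r)}c_r(n).$$
The Siegel--Walfisz theorem applies to the first term. If $r\nmid D$ and $(c,r)=1$, then the geometric sum $\sum_{n\in\mathcal P}e(cn/r)$ is $O(r)$. The second term therefore contributes $O(R^2)$.
\end{proof}

Let $\omega$ be the function of period one given by
$$\omega(t):=\frac1{1+t}+\frac1{2-t}\qquad(0\leq t\leq1).$$
It is even, continuous and piecewise smooth. Its mean is $\kappa$, and $\widehat\omega(h)\ll h^{-2}$ for $h\neq0$.

Put $g(x):=x^{-2}\one_{(W,2W]}(x)$. For $1\leq u\leq v$ and $V<v\leq2V$, define
$$\Phi(a,b):=v(u+v)\,g(au+bv)\,\one_{0<a\leq b},$$
and for an arithmetic function $f$ let
$$H_f(u,v):=\sum_{(a,b)=1}\Phi(a,b)\,\omega\Big(\frac{\overline a}b\Big)f(au+bv),$$
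where $\overline a$ is the inverse of $a$ modulo $b$.

The function $\Phi$ is $O(B^{-2})$ and vanishes unless $B/4<b\leq2B$. On each horizontal or vertical line it is supported on an interval, on which it is monotone. Its variation on such a line is thus $O(B^{-2})$. The substitution $a=xb$ gives
\begin{equation}
\label{equation integral}
\iint\Phi(a,b)\,da\,db=\log2\int_0^1\frac{v(u+v)}{(v+xu)^2}\,dx=\log2.
\end{equation}

\begin{lemma}
\label{lemma main term}
If $(u,v)=1$, then $H_{F_R}(u,v)=\kappa\log2+O(B^{-1/5})$.
\end{lemma}

\begin{proof}
We expand $\omega$ in its Fourier series. Weil's bound for Kloosterman sums and completion give, for any real $\beta$ and any interval $I\subset[1,b]$,
$$\sum_{\substack{a\in I\\(a,b)=1}}e\Big(\frac{h\overline a}b+\beta a\Big)\ll_\epsilon(h,b)^{\frac12}b^{\frac12+\epsilon}.$$
Now $F_R$ is a combination of additive characters whose coefficients have absolute values summing to at most $R$. By partial summation in $a$, the frequencies $h\neq0$ contribute $O(RB^{-1/2+\epsilon})$ in total.

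For the frequency $h=0$ we need to evaluate, for $(c,r)=1$, the sum
$$\sum_{(a,b)=1}\Phi(a,b)e\Big(\frac{c(au+bv)}r\Big)=\sum_{d\leq2B}\mu(d)\sum_{a,b}\Phi(da,db)e\Big(\frac{cd(au+bv)}r\Big).$$
If $r\nmid d$, then one of $cdu/r$ and $cdv/r$ is not an integer, because $(u,v)=1$. Summing first over the corresponding variable, we find that the inner sum is $O(r/(dB))$. If $r\mid d$, then comparison with \eqref{equation integral}, one variable at a time, shows that the inner sum is $d^{-2}\log2+O(1/(dB))$. The frequency $h=0$ thus contributes
$$\kappa\log2\sum_{r\leq R}\mu(r)\sum_{\substack{d\geq1\\r\mid d}}\frac{\mu(d)}{d^2}+O\Big(\frac{R^2\log B}B\Big).$$
Extending the sum to all $r$ costs $O(1/R)$, and the completed double sum is
$$\sum_{d\geq1}\frac{\mu(d)}{d^2}\sum_{r\mid d}\mu(r)=1.$$
Since $R=B^{1/4}$, all the errors are $O(B^{-1/5})$.
\end{proof}

\begin{lemma}
\label{lemma variance}
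We have
$$\sum_{V<v\leq2V}\ \sum_{1\leq u\leq v}|H_\Delta(u,v)|^2\ll V^2B^{-1/5}.$$
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of the $O(B^2)$ forms $au+bv$ with $(a,b)=1$ and $1\leq a\leq b\leq2B$. We bound $v(u+v)$ by $O(V^2)$, extend the range to $1\leq u,v\leq2V$ by positivity, and expand the square. The sum in question is then
\begin{equation}
\label{equation expanded}
\ll V^4\sum_{\ell,\ell'\in\mathcal L}|S(\ell,\ell')|,\qquad S(\ell,\ell'):=\sum_{1\leq u,v\leq2V}g(\ell)g(\ell')\Delta(\ell)\Delta(\ell').
\end{equation}
Trivially $S(\ell,\ell)\ll V^2W^{-4}R^2$.

Let $\ell\neq\ell'$, and let $D\in[1,4B^2]$ be the absolute value of their determinant. When the value of $\ell$ is fixed, $\ell'$ runs over an arithmetic progression of common difference $D$. By Lemma \ref{lemma progressions} and partial summation, we can replace $\Delta(\ell')$ by $\Delta_D(\ell')$. Fixing the value of $\ell'$ instead, we can then replace $\Delta(\ell)$ by $\Delta_D(\ell)$. The total error is $\ll W^{-2}B^2(\log W)^{-A}$, which is $O(V^2W^{-4}B^{-1})$ for $A$ large enough.

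Each of the two forms is primitive, and so takes every value modulo $D$ equally often on a square of side $D$. By the Cauchy--Schwarz inequality and the orthogonality of Ramanujan sums,
$$\sum_{1\leq u,v\leq2V}|\Delta_D(\ell)\Delta_D(\ell')|\ll\frac{V^2}D\sum_{n\bmod D}\Delta_D(n)^2=V^2\sum_{\substack{r\mid D\\r>R}}\frac{\mu^2(r)}{\phi(r)}\ll_\epsilon\frac{V^2D^\epsilon}R.$$
Hence $S(\ell,\ell')\ll V^2W^{-4}B^{-1/5}$. As $W=BV$, the expression \eqref{equation expanded} is $\ll V^2(B^{-2}R^2+B^{-1/5})$, as required.
\end{proof}

\begin{proposition}
\label{proposition intensity}
We have
$$\E\Big|\E(Z_i\mid\F_\tau)-\frac\kappa i\Big|\ll\frac1{i^2}.$$
\end{proposition}

\begin{proof}
Let $Z':=\sum_{W<q_n\leq2W}\vartheta(q_n)$, so that $Z_i=Z'/(i\log2)+O(Z_i/i)$. In view of \eqref{equation Chebyshev}, it is enough to prove that
\begin{equation}
\label{equation weighted}
\E\big|\E(Z'\mid\F_\tau)-\kappa\log2\big|\ll i^{-2}.
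\end{equation}
Write $(u,v)=(q_{\tau-1},q_\tau)$. Then $u\leq U<v$, and Lemma \ref{lemma basic} (i) gives $\P(v>UK)\leq2/K$. Since $Z'\ll i$, this event contributes $O(i/K)$.

Otherwise $V<v\leq2V$ for one of the values of $V$ considered above. The later denominators are the numbers $\ell=au+bv$, where $a/b$ runs over the convergents of $[0;a_{\tau+1},a_{\tau+2},\dots]$. Only those with $b\asymp B$ can lie in $(W,2W]$.

Such a fraction $a/b$ is represented by two words. If $a'/b'$ is the penultimate convergent of either one, then $a'b-ab'=\pm1$. Consequently
$$\frac{a'u+b'v}{au+bv}=\frac{b'}b+O\Big(\frac1{b^2}\Big),$$
and the two values of $b'$ are $\overline a$ and $b-\overline a$, with $0<\overline a<b$. By \eqref{equation pi}, the conditional probability that $a/b$ is a convergent equals
$$\frac{v(u+v)}{\ell^2}\Big(\omega\Big(\frac{\overline a}b\Big)+O\Big(\frac1{b^2}\Big)\Big).$$
Summing over $a/b$ and applying Lemma \ref{lemma main term}, we obtain
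$$\E(Z'\mid\F_\tau)=H_\vartheta(u,v)+O(iB^{-2})=\kappa\log2+H_\Delta(u,v)+O(B^{-1/5}).$$
By Lemma \ref{lemma basic} (i), Lemma \ref{lemma variance} and the Cauchy--Schwarz inequality, the event $V<v\leq2V$ contributes $O(B^{-1/10})$ to \eqref{equation weighted}. The sum over $V$ is $\ll K^{-1/10}\leq i^{-2}$.
\end{proof}

We also need to know that prime denominators rarely occur close together.

\begin{lemma}
\label{lemma close pairs}
The probability that there are prime denominators $q_n<q_{n'}$ with $q_n>U$ and $W<q_{n'}\leq2W$ is $O(i^{-2}\log i)$.
\end{lemma}

\begin{proof}
Write $(u,v)=(q_{n-1},q_n)$. Then $V<v\leq2V$ for one of the $O(\log i)$ powers of two $V\in[U,W]$, and $q_{n'}=au+bv$ with $(a,b)=1$, $1\leq a\leq b$ and $b\asymp W/V$. By Lemma \ref{lemma basic} (i) and \eqref{equation pi}, given values of $u,v,a,b$ occur with probability $O(v^{-2}b^{-2})$.

There are $O(V/i)$ choices for the prime $v$. For each of them, the Brun--Titchmarsh inequality leaves $O(aV/(\phi(a)i))$ values of $u\leq v$ for which $au+bv$ is prime. Each $V$ therefore contributes
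$$\ll\frac1{i^2}\sum_{b\asymp W/V}\frac1{b^2}\sum_{a\leq b}\frac a{\phi(a)}\ll\frac1{i^2},$$
and we sum over $V$.
\end{proof}

\section{Further proofs}

For the law of the iterated logarithm we approximate sums over blocks by martingale differences, in the manner of Philipp and Stout \cite{PS}. We use the following special case of a theorem of Heyde and Scott.

\begin{lemma}[{\cite[Theorem 1]{HS}}]
\label{lemma martingale}
Let $(D_i)$ be a martingale difference sequence with $s_m^2:=\sum_{i\leq m}\E D_i^2\to\infty$. Assume that $\sum_is_i^{-4}\E D_i^4$ converges, and that $s_m^{-2}\sum_{i\leq m}D_i^2\to1$ almost surely. Then almost surely, for each choice of sign,
$$\limsup_{m\to\infty}\frac{\pm\sum_{i\leq m}D_i}{\sqrt{2s_m^2\log\log s_m^2}}=1.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem Chowla}]
Let $X_n:=\prod_{j\leq k}\lambda(q_{n+h_j})$, and fix $r\geq1$. If each value occurs an even number of times among $n_1,\dots,n_r$, then $X_{n_1}\cdots X_{n_r}=1$. Otherwise let $\nu$ be the largest value occurring an odd number of times. After cancelling squares, the factor of highest index in the product is $\lambda(q_{\nu+h_k})$. Theorem \ref{theorem correlations} then gives
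\begin{equation}
\label{equation monomials}
\E\,X_{n_1}\cdots X_{n_r}\ll_{k,r,A}\nu^{-A}.
\end{equation}
Let $\varepsilon_n$ be independent uniform signs. It follows that for any $M\geq1$ and any interval $J\subset[M,8M^3]$,
\begin{equation}
\label{equation moments}
\E\Big(\sum_{n\in J}X_n\Big)^r=\E\Big(\sum_{n\in J}\varepsilon_n\Big)^r+O_{k,r}(1).
\end{equation}
Taking $J=(N^{1/3},N]$, we deduce (i) by the method of moments.

For (ii), let $J_i$ be the set of integers in $((i-1)^3,i^3]$, and define
$$Y_i:=\sum_{n\in J_i}X_n,\qquad R_i:=\E\big(Y_i\mid\F_{(i-1)^3+h_k}\big),\qquad D_i:=Y_i-R_i.$$
The $D_i$ are martingale differences. Proposition \ref{proposition memory} applies to all but the first $O(\log2i)$ terms of $Y_i$, so that $\E R_i^2\ll(\log2i)^2$. Hence $\sum_ii^{-3/2}|R_i|$ converges almost surely, and by Kronecker's lemma
\begin{equation}
\label{equation remainders}
\sum_{i\leq m}|R_i|=o(m^{3/2})\qquad\text{almost surely.}
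\end{equation}
By \eqref{equation moments} we have $\E D_i^2=|J_i|+O((\log2i)^2)$ and $\E D_i^4\ll\E Y_i^4\ll i^4$. Thus $s_m^2\sim m^3$, and $\sum_is_i^{-4}\E D_i^4$ converges.

Next, write $Q_i:=Y_i^2-|J_i|$, which is the sum of $X_nX_{n'}$ over distinct $n,n'\in J_i$. We have $\E Q_i^2\ll i^4$, and \eqref{equation monomials} gives $\E Q_iQ_j\ll j^{-2}$ for $i<j$. Therefore $\E(\sum_{i\leq m}Q_i)^2\ll m^5$. By Chebyshev's inequality and the Borel--Cantelli lemma, $\sum_{i\leq m}Y_i^2\sim m^3$ almost surely as $m$ runs over the squares. By monotonicity this holds for all $m$. In view of \eqref{equation remainders}, the same is true of $\sum_{i\leq m}D_i^2$.

Lemma \ref{lemma martingale} and \eqref{equation remainders} now give (ii) along the sequence $N=m^3$. For $N\in J_i$, the case $r=16$ of \eqref{equation moments} shows that
$$\P\big(|S_N-S_{(i-1)^3}|>i^{5/4}\big)\ll i^{-4}.$$
This is summable over $N\in J_i$ and $i\geq1$. So almost surely $S_N-S_{(i-1)^3}=o(\sqrt N)$, and the law of the iterated logarithm follows. The statement on sign patterns is obtained by expanding $\prod_{j=1}^k\frac12(1\pm\lambda(q_{n+j}))$.
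\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem Poisson}]
For $i\geq2$, let $\xi_i$ be the indicator of the event $Z_i\geq1$, and let $t_i:=\log\log2^i$. A Poisson process of intensity $\kappa$ meets $(t_i,t_{i+1}]$ with probability
$$\rho_i:=1-\Big(\frac i{i+1}\Big)^\kappa=\frac\kappa i+O\Big(\frac1{i^2}\Big).$$
Write $\P(\xi_i=1\mid\xi_2,\dots,\xi_{i-1})=\gamma_i(\xi_2,\dots,\xi_{i-1})$. We claim that
\begin{equation}
\label{equation delta}
\delta_i:=\E|\gamma_i-\rho_i|\ll\frac{\log i}{i^2}.
\end{equation}

We have $\delta_i=\E(\xi_i-\rho_i)\chi$, where $\chi=\operatorname{sgn}(\gamma_i-\rho_i)$ is a function of $\xi_2,\dots,\xi_{i-1}$. Let $i$ be large, and keep the notation of Section \ref{section primes}. Let $\chi_0$ be obtained from $\chi$ by substituting $0$ for every $\xi_j$ with $2^j\geq U$. Then $\chi_0$ is $\F_\tau$-measurable. It agrees with $\chi$ outside the event $\Omega$ that $(U,W]$ contains a prime denominator. Hence
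$$\delta_i\leq\E\big|\E(Z_i\mid\F_\tau)-\rho_i\big|+\E(Z_i-\xi_i)+2\E(\xi_i\one_\Omega)+2\rho_i\P(\Omega).$$
The first term is bounded by Proposition \ref{proposition intensity}, the next two by Lemma \ref{lemma close pairs}, and the last by \eqref{equation Chebyshev}. This proves \eqref{equation delta}.

We now use a standard coupling (see Serfling \cite{Se}). Given independent uniform variables $\theta_i\in[0,1]$, define recursively
$$\xi_i':=\one_{\theta_i\leq\gamma_i(\xi_2',\dots,\xi_{i-1}')},\qquad\eta_i:=\one_{\theta_i\leq\rho_i}.$$
Then $(\xi_i')$ has the same law as $(\xi_i)$, the $\eta_i$ are independent, and $\P(\xi_i'\neq\eta_i)=\delta_i$. On an extension of this space, we sample $\alpha$ conditionally on $(\xi_i)=(\xi_i')$. We also sample a Poisson process conditionally on its meeting $(t_i,t_{i+1}]$ exactly when $\eta_i=1$. Both then have the required distributions.

By \eqref{equation delta} and the Borel--Cantelli lemma, almost surely $\xi_i=\eta_i$ for all large $i$. By Lemma \ref{lemma close pairs}, almost surely $Z_i\leq1$ for all large $i$. Likewise $(t_i,t_{i+1}]$ contains two Poisson points with probability $O(i^{-2})$, so this happens only finitely often. From some index on, therefore, each interval $(t_i,t_{i+1}]$ contains as many of the numbers $\log\log P_j$ as of the numbers $T_j$. Since $t_{i+1}-t_i\leq1/i$, the theorem follows.
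\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary primes}]
Let $\mathcal N(t):=\#\{j:T_j\leq t\}$. Lemma \ref{lemma basic} (ii) and the Borel--Cantelli lemma give $\log\log q_N=\log N+O(1)$ almost surely. Also $\mathcal N(t+1)-\mathcal N(t)=O(\log t)$ almost surely as $t\to\infty$. By Theorem \ref{theorem Poisson},
$$\Pi(N)=\mathcal N(\log N)+O(\log\log N)\qquad\text{almost surely.}$$
Parts (i) and (ii) now follow from the central limit theorem and the law of the iterated logarithm for the Poisson process.

For (iii), the inequality $P_{j+1}>P_j^{\,t}$ means that $\log\log P_{j+1}-\log\log P_j>\log t$. Up to $o(1)$ and a shift of the index, these differences are the gaps $T_{j+1}-T_j$, which are independent exponential variables of mean $1/\kappa$. Their distribution function is continuous, so the Glivenko--Cantelli theorem gives the density $e^{-\kappa\log t}=t^{-\kappa}$.
\end{proof}

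\end{document}
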